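# LOCAL LIMIT THEOREMS FOR URN MODELS DRIVEN BY MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Balls are placed in urns by an arbitrary Markov chain. We show that the point probabilities of an integer-valued occupancy statistic are those of a normal law multiplied by a periodic factor. The error is the reciprocal of the variance, up to a fixed power of the mixing time and of a logarithm. For the number of occupied urns, the periodic factor is absent for lazy random walk on any finite graph and for every fixed reversible, uniformly ergodic chain. We also obtain a Berry–Esseen bound of optimal order.

**1. Introduction.** Let $Z$ be the number of distinct values in a sample of size $n$ from a discrete distribution, that is, the number of urns occupied by $n$ independent balls. Karlin [11] and Dutko [8] proved central limit theorems for $Z$ when the distribution is fixed. Hwang and Janson [10] found the definitive form of these results. If $\mu$ and $\sigma^2>0$ are the mean and variance of $Z$, then, *for every $n$ and every distribution,*

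$$\sup_{m\in\mathbb Z}|\mathbb P(Z=m)-\mathfrak n(m)|\le \frac{C}{\sigma^2},\qquad \mathfrak n(m):=\frac{e^{-(m-\mu)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}. \tag{1.1}$$

For a fixed distribution, Barbour [1] gave a probabilistic proof and also treated the number of urns holding a given number of balls. Central limit theorems for independent balls with different laws go back to Mikhailov [14], and Mirakhmedov [15] contains recent results for generalized urn models.

These works rest on independence, either of the balls or of the urn counts before conditioning on their sum. Many samples in which distinct values are counted have neither property. Examples are the words of a text, the addresses requested by a program, and the vertices visited by a random walk. Much less is known for them. Houdré and Kerchev [9] extended the perturbative form of Stein's method to hidden Markov models, and Dey and Kim [5] computed the variance of the range of random walk on a torus. We know of no local limit theorem for occupancy statistics of a general Markov chain.

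The estimate (1.1) cannot hold in this generality. If a chain always visits new states in pairs, then the parity of $Z$ is almost determined, however large the variance is. Our main result says that obstructions of this kind are the only ones. For any chain with mixing time $\tau$, there is a modulus $k=O(\tau\log 2\tau)$ such that

$$\mathbb P(Z=m)=k\,\mathbb P(Z\equiv m \bmod k)\,\mathfrak n(m)+O\Big(\frac{(2\tau\log\sigma)^C}{\sigma^2}\Big) \tag{1.2}$$

uniformly in $m$, provided $\sigma\ge3$. The chain need not be stationary, homogeneous or reversible, and no relation between $n$, $\sigma$ and the number of urns is assumed. The same theorem covers the number of urns with a given number of balls, and weighted versions of these counts.

When $\tau$ is bounded and $\sigma\to\infty$, the local limit theorem therefore holds if and only if the statistic is asymptotically equidistributed modulo every integer. Criteria of this type for sums of independent variables are due to Prokhorov [17] and Rozanov [19]. Periodic corrections for such sums were developed by Dolgopyat and Hafouta [6], and additive functionals of Markov chains are treated by Dolgopyat and Sarig [7]. Occupancy statistics are not additive: two balls interact through a common urn however far apart in time they are thrown.

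Poissonization does not make the urns independent here, and we replace it by two arguments. The first is Stein's method in the perturbative form of Chatterjee [3], with the monotonicity device of Shao and Zhang [20]. It is applied to a coupling of the kind used by Marton [12] for concentration of measure. The new ingredient is a covariance estimate, Proposition 4.1, whose constant involves neither $n$ nor the urn probabilities. The second argument finds conditionally independent coin tosses inside the statistic. This idea goes back at least to McDonald [13]; see [1, 16, 18] for related smoothing arguments. Such coins are usually constructed separately for each model. We show that enough of them always exist.

Section 2 contains the statements. Section 3 introduces the coupling, and Sections 4 and 5 carry out the two arguments. They are combined in Section 6. Sections 7 and 8 remove the periodic factor for three classes of chains.

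*Notation.* The letters $C,c,C_1,c_1,\dots$ denote positive absolute constants unless stated otherwise, and $C,c$ may change from line to line. Distances between laws are in total variation.

**2. Results.** Let $X_1,\dots,X_n$ be a Markov chain on a countable set. Its initial law is arbitrary, and its transition probabilities may depend on time. Let $\tau\ge1$ be an integer such that

$$d_{\rm TV}\big(\mathcal L(X_{i+\tau}\mid X_i=x),\ \mathcal L(X_{i+\tau}\mid X_i=y)\big)\le \tfrac12 \tag{2.1}$$

for all $i\le n-\tau$ and all possible values $x,y$ of $X_i$. Independent variables have $\tau=1$. For a chain with transition matrix $P$, we always choose $\tau$ so that any two rows of $P^\tau$ are within distance $1/2$. The usual mixing time has this property.

Ball $i$ falls into an urn that is a given function of $i$ and $X_i$. Let $U_j$ be the number of balls in urn $j$. An *occupancy statistic* is a sum

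$$W=\sum_j f_j(U_j),\qquad f_j(0)=0,\quad |f_j|\le B,\quad f_j(u)=f_j(r)\ \text{ for } u\ge r, \tag{2.2}$$

where $B\ge1$ and $r$ is a positive integer. The number $Z$ of distinct values among $X_1,\dots,X_n$ has $B=r=1$. The number of urns with exactly $r-1\ge1$ balls has $B=1$. Put

$$\mu:=\mathbb EW,\qquad \sigma^2:=\operatorname{Var}W,\qquad \omega:=2rB\tau,$$

and define $\mathfrak n$ as in (1.1).

THEOREM 2.1. *Suppose that the $f_j$ are integer-valued and $\sigma\ge3$. There is an integer $k$ with $1\le k\le CB\tau\log\omega$ such that*

$$\sup_{m\in\mathbb Z}\big|\mathbb P(W=m)-k\,\mathbb P(W\equiv m\bmod k)\,\mathfrak n(m)\big|\le\frac{(\omega\log\sigma)^C}{\sigma^2}. \tag{2.3}$$

COROLLARY 2.2. *Consider a sequence of chains and statistics as in Theorem 2.1, with $\omega$ bounded and $\sigma\to\infty$. The following are equivalent:*

(i) $\sup_m|\mathbb P(W=m)-\mathfrak n(m)|=o(1/\sigma)$;

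(ii) $\mathbb P(W\equiv a\bmod k)\to1/k$ *for all fixed integers $a$ and $k\ge2$.*

For the number of distinct values, no arithmetic condition is needed in the following cases.

THEOREM 2.3. *Let $W=Z$ and $\sigma\ge3$, and put $\varepsilon:=\sup_m|\mathbb P(Z=m)-\mathfrak n(m)|$.*

(i) *If (2.1) holds with $\tau=1$ and with $1/2$ replaced by some $\alpha<1/2$, then $\varepsilon\le C_\alpha(\log\sigma)^C/\sigma^2$, where $C_\alpha$ depends only on $\alpha$.*

(ii) *Let $X$ be the stationary simple random walk, with holding probability $1/2$, on a finite connected graph of maximum degree $d$. Then, for every $n$,*

$$\varepsilon\le (2d\tau)^C/\sigma^2.$$

(iii) *Let $X$ be stationary, with an irreducible reversible transition matrix $P$ on a countable set and $\tau<\infty$. Then $\varepsilon\le C_P(\log\sigma)^C/\sigma^2$ for every $n$, where $C_P$ depends only on $P$.*

Part (ii) gives a local limit theorem for the range on bounded-degree expanders and on hypercubes, whenever $\sigma$ exceeds a fixed power of the logarithm of the number of vertices. Part (iii) shows that, in the reversible Markov version of Karlin's infinite urn model, $\sigma\to\infty$ is still the only condition required.

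For distribution functions, neither the periodic factor nor the logarithm appears.

THEOREM 2.4. *For arbitrary real $f_j$ satisfying (2.2), if $\sigma>0$, then*

$$\sup_{z\in\mathbb R}|\mathbb P(W\le\mu+z\sigma)-\Phi(z)|\le\frac{CrB\tau}{\sigma},$$

*where $\Phi$ is the standard normal distribution function.*

REMARK 2.1 (*The role of the mixing time*). Start at a state $o$. In each successive stretch of $\tau$ steps, toss a fair coin, and either stay at $o$ or run through $\tau$ new states. Then $(Z-1)/\tau$ is binomial. Thus a modulus as large as $\tau$ can be needed in Theorem 2.1, and the order $\tau/\sigma$ in Theorem 2.4 is attained.

REMARK 2.2 (*The logarithm*). A logarithmic factor in (2.3) is unavoidable, even for independent balls; see Remark 6.1. We have not optimized the exponent $C$. We do not know whether the logarithm is needed in Theorem 2.3(i) and (iii). For i.i.d. balls, part (i) recovers (1.1) only up to this factor.

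REMARK 2.3 (*Reversibility*). Theorem 2.3(iii) is false without reversibility. Let the chain stay at $o$ with probability $1/2$, and otherwise follow the cycle $o\to(j,1)\to(j,2)\to o$, where $j\ge1$ is chosen with probability proportional to $j^{-2}$. Then $Z$ is odd with probability tending to one. Karlin's variance asymptotics [11], applied conditionally on the times spent at $o$, show that $\sigma\to\infty$.

**3. Resampling a block.** A *block chain* is a sequence $\xi=(\xi_1,\xi_2,\dots)$ of discrete random elements, deterministic after some index $N$, with the following structure. Each block $\xi_a$ determines an *end state* $Y_a$, and $Y_0$ is constant. With $\mathcal F_a:=\sigma(\xi_1,\dots,\xi_a)$, the law of $\xi_a$ given $\mathcal F_{a-1}$ depends only on $Y_{a-1}$. Finally, the laws of $Y_a$ given any two possible values of $Y_{a-1}$ are within distance $1/2$.

Conditioning on the first few blocks preserves these properties. Our chain $X$ becomes a block chain when it is continued in a dummy state that throws no balls and is cut into segments of length $\tau$.

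For $1\le b\le N$, *resampling at $b$* produces a second sequence $\xi'$ jointly with $\xi$. The two agree before $b$, and $\xi_b,\xi'_b$ are conditionally independent copies given $\mathcal F_{b-1}$. As long as the current end states differ, draw the next two end states from the usual symmetric maximal coupling, and then complete the two blocks independently given their boundary states. Let $e=e_b\ge b$ be the first index with $Y_e=Y'_e$, and take $\xi'_a=\xi_a$ for $a>e$. We call $[b,e]$ the *window*.

A prime will denote evaluation at $\xi'$. Let $\mathcal H_a$ be generated by the first $a$ blocks of both sequences. The pair $(\xi,\xi')$ is exchangeable, and $\xi$ has the same conditional law given $\mathcal H_a$ as given $\mathcal F_a$. Moreover,

$$\mathbb P(e\ge b+\ell\mid\mathcal H_b)\le2^{1-\ell}\quad(\ell\ge0),\qquad \mathbb E(e-b+1\mid\mathcal H_b)\le3. \tag{3.1}$$

Let $R\in L^2$ and a bounded $F$ be functions of $\xi$. Put $R_a:=\mathbb E(R\mid\mathcal F_a)$ and $\rho_a:=R_a-R_{a-1}$. Conditional independence gives $\mathbb E(\rho'_bF\mid\mathcal F_{b-1})=0$, and hence

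$$\operatorname{Cov}(R,F\mid\mathcal F_a)=\frac12\sum_{b>a}\mathbb E\big((\rho_b-\rho'_b)(F-F')\mid\mathcal F_a\big). \tag{3.2}$$

In every sum over $b$, the term with index $b$ refers to resampling at $b$. We write $\|V_b\|_*:=(\sum_b\mathbb EV_b^2)^{1/2}$.

An *alarm system of type $(r,K)$* assigns to each of countably many *items* $i$ a set $\mathcal A_i(\xi)\subseteq\{1,\dots,N\}$ of *alarms*, such that:

- the event $\{a\in\mathcal A_i\}$ belongs to $\mathcal F_a$;
- each item has at most $r$ alarms;
- each index is an alarm of at most $K$ items.

The basic example takes the urns as items and the first $r$ blocks that put a ball into an urn as its alarms. Let $A(b,\ell)$ be the set of items that have an alarm in $[b,b+\ell]$ in $\xi$ or in $\xi'$. It has at most $2K(\ell+1)$ elements.

LEMMA 3.1. *For nonnegative functions $g_i$ of $\xi$ and every $\ell\ge0$,*

$$\Big\|\mathbb E\Big(\mathbf 1_{\{e=b+\ell\}}\sum_{i\in A(b,\ell)}g_i\Bigm|\mathcal H_b\Big)\Big\|_*^2\le CrK(\ell+1)^22^{-\ell}\sum_i\mathbb Eg_i^2 .$$

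PROOF. Put $M_i(a):=\mathbb E(g_i\mid\mathcal F_a)$. Conditioning on $\mathcal H_{b+\ell}$ replaces $g_i$ by $M_i(b+\ell)$. By (3.1) and the Cauchy–Schwarz inequality, the left side is at most

$$2^{1-\ell}\cdot2K(\ell+1)\sum_i\sum_b\mathbb E\big(\mathbf 1_{\{i\in A(b,\ell)\}}M_i(b+\ell)^2\big).$$

Now use

$$M_i(b+\ell)^2\le2\big(M_i(b+\ell)-M_i(b-1)\big)^2+2M_i(b-1)^2.$$

By orthogonality of martingale increments, the first term contributes at most $2(\ell+1)\mathbb Eg_i^2$ to the sum over $b$.

In the second term, $M_i(b-1)$ is the same for $\xi$ and $\xi'$. By exchangeability we may therefore count only the alarms of $\xi$, at the cost of a factor 2. These meet $[b,b+\ell]$ for at most $r(\ell+1)$ values of $b$. Doob's inequality bounds the contribution by

$$4r(\ell+1)\,\mathbb E\sup_aM_i(a)^2\le16r(\ell+1)\,\mathbb Eg_i^2. \qquad\square$$

One-sided variance bounds like the next one are familiar from the theory of self-bounding functions [2].

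LEMMA 3.2. *Let $\Xi\ge0$ be a bounded function of $\xi$, and let $g_i(\xi)\in\{0,1\}$ satisfy $\sum_ig_i\le K\Xi$. Suppose that, whenever two possible sequences $\xi,\xi'$ agree outside an interval $[b,b+\ell]$,*

$$\Xi(\xi)-\Xi(\xi')\le\sum_{i\in A(b,\ell)}g_i(\xi). \tag{3.3}$$

*Then, with $\lambda:=\mathbb E\Xi$,*

$$\operatorname{Var}\Xi\le CrK^2\lambda,\qquad \mathbb P(\Xi\le\lambda/2)\le C\exp\big(-c\sqrt{\lambda/(rK^2)}\big).$$

PROOF. Let $M_a:=\mathbb E(\Xi\mid\mathcal F_a)$. Then $M_b-M'_b=\mathbb E(\Xi-\Xi'\mid\mathcal H_b)$ and $\operatorname{Var}\Xi=\|(M_b-M_b')_+\|_*^2$. The variance bound follows from (3.3), Lemma 3.1 and the triangle inequality over $\ell$. Applied to the conditioned chain, it gives

$$\operatorname{Var}(\Xi\mid\mathcal F_a)\le C_1rK^2M_a, \tag{3.4}$$

where we take $C_1\ge9$. Also, (3.1), (3.3) and symmetry give $|M_b-M'_b|\le6K$, so $|M_b-M_{b-1}|\le6K$.

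For the tail bound we may assume $\lambda\ge rK^2$. Then $x:=2(C_1rK^2\lambda)^{1/2}\ge6K$. Starting at time 0, consider the successive times at which $M$ first lies at least $x$ below its value at the previous such time. Each of these falls has size at most $2x$. At each of these times $M\le\lambda$, so (3.4) and the maximal inequality show that another fall has conditional probability at most $1/4$. The event $\{\Xi\le\lambda/2\}$ requires at least $\lfloor\lambda/(4x)\rfloor$ falls. $\square$

**4. Normal approximation.** In this section the blocks are the segments of $X$ of length $\tau$. Let $d_b$ be the martingale differences of $W$, and put

$$\Delta_b:=W-W',\qquad D_b:=\mathbb E(\Delta_b\mid\mathcal H_b)=d_b-d'_b .$$

At most $2\tau(e-b+1)$ urns receive a ball from the window in one of the two sequences. Hence

$$|\Delta_b|\le4B\tau(e-b+1),\qquad |D_b|\le6\omega,\qquad \|D_b\|_*^2=2\sigma^2. \tag{4.1}$$

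4.1. *A covariance estimate.*

PROPOSITION 4.1. *For every square-integrable function $R$ of $\xi$,*

$$\|\operatorname{Cov}(R,\Delta_b\mid\mathcal H_b)\|_*\le C\omega\sqrt{\operatorname{Var}R}.$$

PROOF. By scaling, assume $B=1$. Define

$$\Gamma_a:=\sum_{b\le a}\mathbb E\big(|\rho_b-\rho'_b|\mathbf 1_{\{e_b\ge a\}}\mid\xi\big).$$

By (3.1), $\|\Gamma_a\|_2\le2\sum_{b\le a}2^{-(a-b)/2}\|\rho_b\|_2$. Young's convolution inequality gives $\sum_a\mathbb E\Gamma_a^2\le C\operatorname{Var}R$.

Say that a block *hits* an urn if it puts a ball into it. Let $g_j$ be the sum of $\Gamma_a$ over the last $r$ blocks $a$ that hit $j$, or over all of them if there are fewer. A block hits at most $\tau$ urns, so

$$\sum_j\mathbb Eg_j^2\le r\tau\sum_a\mathbb E\Gamma_a^2\le Cr\tau\operatorname{Var}R. \tag{4.2}$$

We first consider one urn $j$. Let $u$ be the number of balls put into $j$ after block $a$, and let $F$ be any function of $\min(u,r)$ with $|F|\le2$. Suppose that resampling at $b>a$ changes $F$. Then fewer than $r$ blocks after the window hit $j$, and in at least one of the two sequences the window hits $j$. In that sequence the window contains one of the last $r$ blocks hitting $j$. Thus (3.2) and exchangeability give

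$$|\operatorname{Cov}(R,F\mid\mathcal F_a)|\le4\,\mathbb E(g_j\mid\mathcal F_a). \tag{4.3}$$

Now fix $b$ and write

$$\operatorname{Cov}(R,\Delta_b\mid\mathcal H_b)=\sum_{\ell\ge0}\mathbb E\Big(\mathbf 1_{\{e=b+\ell\}}\big[(R_{b+\ell}-R_b)\Delta_b+\operatorname{Cov}(R,\Delta_b\mid\mathcal H_{b+\ell})\big]\Bigm|\mathcal H_b\Big).$$

We have $\|R_{b+\ell}-R_b\|_*^2\le\ell\operatorname{Var}R$. By (3.1), (4.1) and the Cauchy–Schwarz inequality, the first term in brackets contributes at most $C\tau(\ell+1)^{3/2}2^{-\ell/2}\sqrt{\operatorname{Var}R}$ to the norm $\|\cdot\|_*$.

For the second term, use the basic alarm system, which has type $(r,\tau)$. On $\{e=b+\ell\}$, only urns $j\in A(b,\ell)$ contribute to $\Delta_b$. Given $\mathcal H_{b+\ell}$, the contribution $f_j(U_j)-f_j(U'_j)$ is a function $F$ as above, with $a=b+\ell$. On this event, (4.3) therefore yields

$$|\operatorname{Cov}(R,\Delta_b\mid\mathcal H_{b+\ell})|\le4\sum_{j\in A(b,\ell)}\mathbb E(g_j\mid\mathcal H_{b+\ell}).$$

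By Lemma 3.1 and (4.2), this term contributes at most $Cr\tau(\ell+1)2^{-\ell/2}\sqrt{\operatorname{Var}R}$. Summing over $\ell$ completes the proof. $\square$

4.2. *Proof of Theorem 2.4.* Define

$$T:=\frac12\sum_b\mathbb E(D_b\Delta_b\mid\xi),\qquad T^*:=\frac12\sum_b\mathbb E(|D_b|\Delta_b\mid\xi).$$

LEMMA 4.2. $\|T-\sigma^2\|_2+\|T^*\|_2\le C\omega\sigma$.

PROOF. Let $a_b$ stand for $D_b$ or for $|D_b|$, and put $V:=\sum_b\mathbb E(a_b(\Delta_b-D_b)\mid\xi)$. Proposition 4.1 with $R=V$ gives

$$\mathbb EV^2=\sum_b\mathbb E\big(a_b\operatorname{Cov}(V,\Delta_b\mid\mathcal H_b)\big)\le C\omega\sigma\|V\|_2 .$$

We may therefore replace $\Delta_b$ by $D_b$ in both $T$ and $T^*$. For $\mathcal H_b$-measurable variables, conditioning on $\xi$ is the same as conditioning on $\mathcal F_b$.

By antisymmetry, the variables $\mathbb E(|D_b|D_b\mid\mathcal F_b)$ are martingale differences. The second moment of their sum is at most $\sum_b\mathbb ED_b^4\le C\omega^2\sigma^2$. This proves the bound on $T^*$.

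For $T$, put $q_b:=\mathbb E(d_b^2\mid\mathcal F_{b-1})$ and $Q:=\sum_bq_b$. Then

$$\frac12\sum_b\mathbb E(D_b^2\mid\mathcal F_b)=Q+\frac12\sum_b(d_b^2-q_b).$$

The last sum is a martingale with second moment at most $C\omega^2\sigma^2$, and $\mathbb EQ=\sigma^2$. It remains to bound $\operatorname{Var}Q$.

With $v_b:=\operatorname{Var}(W\mid\mathcal F_b)$ we have $\mathbb E(Q\mid\mathcal F_b)=\sum_{a\le b}q_a+v_b$. Hence $\operatorname{Var}Q=\|(v_b-v'_b)_+\|_*^2$. Since

$$v_b-v'_b=2\operatorname{Cov}(W,\Delta_b\mid\mathcal H_b)-\operatorname{Var}(\Delta_b\mid\mathcal H_b),$$

Proposition 4.1 with $R=W$ gives $\operatorname{Var}Q\le C\omega^2\sigma^2$. $\square$

Let $f$ be the bounded solution of Stein's equation $f'(x)-xf(x)=\mathbf 1_{\{x\le z\}}-\Phi(z)$. Then $|f'|\le1$, and $xf(x)$ is increasing and bounded by 1 in absolute value [4, Lemma 2.3]. Thus $H(x):=xf(x)+\mathbf 1_{\{x>z\}}$ is increasing, $|H|\le2$, and $|f'(x)-f'(y)|\le|H(x)-H(y)|$. Consequently

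$$|f(x)-f(y)-(x-y)f'(x)|\le(x-y)(H(x)-H(y)).$$

Put $\tilde W:=(W-\mu)/\sigma$. By (3.2) and exchangeability,

$$\begin{aligned}\big|\mathbb E(\tilde Wf(\tilde W))-\sigma^{-2}\mathbb E(Tf'(\tilde W))\big|&\le\frac1{2\sigma^2}\sum_b\mathbb E\big(|D_b|\Delta_b(H(\tilde W)-H(\tilde W'))\big)\\&=\frac2{\sigma^2}\,\mathbb E(T^*H(\tilde W)).\end{aligned}$$

It follows that

$$|\mathbb P(\tilde W\le z)-\Phi(z)|\le\sigma^{-2}\big(\mathbb E|T-\sigma^2|+4\mathbb E|T^*|\big)\le C\omega/\sigma. \qquad\square$$

4.3. *Local expansion of the characteristic function.* Let $\varphi(t):=\mathbb Ee^{\mathrm itW}$. The same identity describes $\varphi$ near any frequency at which $e^{\mathrm itW}$ is insensitive to resampling. Put

$$J(t):=\sum_b\mathbb E\big(|D_b|\,\mathbf 1\{e^{\mathrm it\Delta_b}\ne1\}\big).$$

PROPOSITION 4.3. *For all real $t$ and $s$,*

$$\big|\varphi(t+s)-\varphi(t)e^{\mathrm is\mu-\sigma^2s^2/2}\big|\le C|s|\big(J(t)+\omega\sigma|s|+\omega\sigma^2s^2\big).$$

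PROOF. Exchangeability and Lemma 4.2 give

$$\sum_b\mathbb E(|D_b|\Delta_b^2)=4\,\mathbb E\big(T^*(W-\mu)\big)\le C\omega\sigma^2 .$$

Let $G:=e^{\mathrm itW+\mathrm is(W-\mu)}$ and $\psi(s):=\mathbb EG$. Under resampling at $b$,

$$|G-G'-\mathrm is\Delta_bG|\le\tfrac12s^2\Delta_b^2+2\cdot\mathbf 1\{e^{\mathrm it\Delta_b}\ne1\}.$$

By (3.2),

$$\frac{d\psi}{ds}=\frac{\mathrm i}2\sum_b\mathbb E\big(D_b(G-G')\big)=-s\,\mathbb E(TG)+O\big(J(t)+\omega\sigma^2s^2\big).$$

Lemma 4.2 gives $\mathbb E(TG)=\sigma^2\psi(s)+O(\omega\sigma)$. Multiply by $e^{\sigma^2s^2/2}$ and integrate from 0 to $s$. $\square$

**5. Independent switches.** From now on the $f_j$ are integer-valued.

A *switching scheme of length $L$* starts from a partition of $\{1,\dots,n\}$ into consecutive intervals of length at most $L$. All of them, except possibly the first and the last, have length at least $\tau$. Let $\zeta_a$ be the segment of $X$ on the $a$th interval. Given $X$, alternative segments $\zeta_a^*$ are drawn independently, with laws that depend only on $\zeta_a$ and the state preceding it. We require that:

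- the pair $(\zeta_a,\zeta^*_a)$ is exchangeable given the preceding state;
- $\zeta_a$ and $\zeta_a^*$ end in the same state, unless the interval is the last.

Let $\delta_a$ be the amount by which $W$ decreases when $\zeta_a$ alone is replaced by $\zeta_a^*$. Put $\mathcal P_a:=\sigma(\zeta_1,\dots,\zeta_a,\zeta^*_a)$. For $\mathcal K\subseteq\mathbb N=\{1,2,\dots\}$ and $0<\eta\le1$, define the *strength*

$$S_\eta(\mathcal K):=\sum_a\mathbb E\big[\mathbb P(|\delta_a|\in\mathcal K\mid\mathcal P_a)^{1+\eta}\big].$$

PROPOSITION 5.1. *There is $c_1>0$ such that $\lambda:=c_1\eta S_\eta(\mathcal K)/(rL)$ satisfies $\lambda\le4\sigma^2$ and, for all real $t$,*

$$|\varphi(t)|\le C\exp\big(-c\sqrt{\lambda/(rL^2)}\big)+\sup_{u\in\mathcal K}|\cos(tu/2)|^{\lambda/2}. \tag{5.1}$$

PROOF. Mark each index $a$ independently with probability $p:=c_2\eta/(rL)$, where $c_2$ is small. Say that $a$ *hits* urn $j$ if $\zeta_a$ puts a ball into $j$, and *touches* $j$ if $\zeta_a$ or $\zeta^*_a$ does.

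The *events* of $j$ are the marked indices that touch $j$ and the unmarked indices that hit $j$. A marked index $a$ is *free* if, for every urn $j$ that it touches, none of the first $r$ events of $j$ after $a$ is marked. It is *active* if it is free and $|\delta_a|\in\mathcal K$. Let $\Xi$ be the number of active indices.

*Step 1: conditional independence.* Condition on the marks and on all the unordered pairs $\{\zeta_a,\zeta_a^*\}$. The *orientations*, which specify the true segment in each pair, are then independent and fair. Indeed, the probability of a configuration is a product of symmetric factors, and orientations do not affect the states linking the intervals. Which indices are free does not depend on the orientations of marked indices. We may thus condition on all orientations except those of the free indices, and these remain independent and fair.

If two free indices touch the same urn $j$, then at least $r$ unmarked indices between them hit $j$, so $f_j(U_j)=f_j(r)$. Hence each $f_j(U_j)$ depends on at most one of the remaining orientations. It follows that $|\delta_a|$ is now determined for each free $a$, and that $W$ is a constant plus $\frac12\sum_{a\text{ free}}\pm|\delta_a|$ with independent fair signs. Therefore

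$$\mathbb E\Xi\le4\sigma^2,\qquad|\varphi(t)|\le\mathbb E\sup_{u\in\mathcal K}|\cos(tu/2)|^{\Xi}. \tag{5.2}$$

*Step 2: the mean of $\Xi$.* Fix $a$. For each urn $j$ touched by $a$, list the indices after $a$ that touch $j$, up to and including the $r$th one that hits $j$. If there is no $r$th hit, list them all. Let $\nu$ be the total length of these lists. If $a$ is marked and no listed index is marked, then $a$ is free. With $E:=\{|\delta_a|\in\mathcal K\}$, this gives

$$\mathbb P(a\text{ is active})\ge p\,\mathbb E\big(\mathbf 1_E(1-p)^\nu\big).$$

Given $\mathcal P_a$ and the unordered pairs, the later indices that touch $j$ hit it independently, each with probability at least $1/2$. The length of each list is thus stochastically dominated by a sum of $r$ independent geometric variables with mean 2. There are at most $2L$ lists. By Hölder's inequality, $\mathbb E(e^{x\nu}\mid\mathcal P_a)\le2$ for $0\le x\le c/(rL)$.

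For small $c_2$ we conclude that $\mathbb E((1-p)^{-\nu/\eta}\mid\mathcal P_a)\le2$. A second use of Hölder's inequality gives

$$\mathbb P(E\mid\mathcal P_a)^{1+\eta}\le2^\eta\,\mathbb E\big(\mathbf 1_E(1-p)^\nu\mid\mathcal P_a\big).$$

Summing over $a$, we obtain $\mathbb E\Xi\ge pS_\eta(\mathcal K)/2=\lambda$, with $c_1:=c_2/2$.

*Step 3: the lower tail of $\Xi$.* The triples consisting of $\zeta_a$, $\zeta_a^*$ and the mark of $a$ form a block chain. Its end states are those of the segments, except that the last is taken to be constant. We define three kinds of items, and assign to each item at most one *owner*.

- Item $a$ has the single alarm $a$ and is owned by $a$.
- If $a$ is marked and touches $j$, then item $(a,j)$ is owned by $a$. Its alarms are the first $r$ events of j after $a$, the list being cut just after the first marked event. Otherwise this item has no alarms and no owner.
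- Item $j$ has as alarms the first $r+1$ indices that hit $j$. It is owned by the last marked index that touches $j$, if there is one.

An index $b$ is an alarm of $(a,j)$ only if $b$ touches $j$ and $a$ is the last marked index before $b$ that touches $j$. So this system has type $(r+1,5L)$. Let $g_i$ indicate that item $i$ has an active owner. An index owns at most $1+4L$ items, and hence $\sum_ig_i\le5L\,\Xi$.

To verify (3.3), take two configurations that agree outside an interval $I$. Let $a$ be active in the first but not in the second. It suffices to find an item that is owned by $a$ in the first configuration and has an alarm in $I$ in one of the two.

We may assume that $a\notin I$ and that no item $(a,j)$ has such an alarm. Then each item $(a,j)$ has the same alarms in both configurations, so $a$ is free in both. Thus $\delta_a$ differs, and some urn $j$ touched by $a$ contributes differently to it. Let $u$ be the number of balls put into $j$ by segments other than $\zeta_a$. The two values of $u$ must differ, and one of them must be less than $r$.

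Item $(a,j)$ therefore has fewer than $r$ alarms, all unmarked. So no marked index after $a$ touches $j$, and $a$ owns item $j$. Furthermore, at most $r$ indices before $I$ hit $j$, while some index in $I$ hits $j$ in one of the configurations. Hence item $j$ has an alarm in $I$, as required.

Lemma 3.2 now bounds $\mathbb P(\Xi\le\mathbb E\Xi/2)$. Together with (5.2) and $\mathbb E\Xi\ge\lambda$, this proves the proposition. $\square$

**6. Proofs of Theorem 2.1 and Corollary 2.2.** Put $\Lambda:=\omega\log\sigma\ge2$. We may assume that $\sigma\ge\Lambda^{C_0}$, where $C_0$ is a large constant to be chosen last. Otherwise (2.3) is trivial with $k=1$.

6.1. *Switches obtained from resampling.* Return to the blocks of Section 4, and define

$$\theta_{b,\ell}(\mathcal K):=\mathbb P\big(e=b+\ell,\ |\Delta_b|\in\mathcal K\mid\mathcal H_b\big),\qquad S_{\eta,\ell}(\mathcal K):=\sum_b\mathbb E\,\theta_{b,\ell}(\mathcal K)^{1+\eta}.$$

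Fix $\ell$ and a residue class modulo $\ell+1$. For each $b$ in the class, merge the blocks $b,\dots,b+\ell$ into one interval, discarding dummy steps. As its alternative segment take the corresponding part of $\xi'$ if $e=b+\ell$, and the true segment otherwise. On a leftover initial interval, let the alternative equal the true segment.

This is a switching scheme of length $(\ell+1)\tau$, with $\delta_a=\Delta_b\mathbf 1_{\{e=b+\ell\}}$. The law of $\delta_a$ given $\mathcal P_a$ is also its law given $\mathcal H_{b+\ell}$. By Jensen's inequality, one of the $\ell+1$ residue classes gives a scheme with

$$S_\eta(\mathcal K)\ge S_{\eta,\ell}(\mathcal K)/(\ell+1). \tag{6.1}$$

The bound $\lambda\le4\sigma^2$ of Proposition 5.1 now shows that $S_{1/2,\ell}(\mathbb N)\le C(\ell+1)^2\omega\sigma^2$. Since $\theta_{b,\ell}\le2^{1-\ell}$, it follows that

$$S_{1,\ell}(\mathbb N)\le C(\ell+1)^22^{-\ell/2}\omega\sigma^2. \tag{6.2}$$

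6.2. *Choice of the modulus.* By (4.1), $|D_b|\le2\omega\sum_\ell(\ell+1)\theta_{b,\ell}(\mathbb N)$. Therefore

$$\sqrt2\,\sigma\le2\omega\sum_{\ell\ge0}(\ell+1)S_{1,\ell}(\mathbb N)^{1/2}.$$

By (6.2), the terms with $\ell>C\log\omega$ contribute at most $\sigma/3$. Hence $S_{1,\ell}(\mathbb N)\ge\sigma^2/\omega^C$ for some $\ell\le C\log\omega$. For this $\ell$, the variable $\theta_{b,\ell}(\mathbb N)$ is the sum of $\theta_{b,\ell}(\{k\})$ over $k\le4B\tau(\ell+1)$. By the triangle inequality, some $k\le CB\tau\log\omega$ satisfies

$$S_{1,\ell}(\{k\})\ge\sigma^2/\omega^C .$$

Fix this $k$. We use (5.1), (6.1) and the inequality $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$. If $s_0:=\Lambda^{C_2}/\sigma$ with $C_2$ large enough, they give

$$|\varphi(t)|\le\sigma^{-2}\qquad\text{whenever }\operatorname{dist}\big(t,(2\pi/k)\mathbb Z\big)\ge s_0. \tag{6.3}$$

6.3. *The remaining frequencies.* Let $t\in(2\pi/k)\mathbb Z$. We claim that

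$$\big|\varphi(t+s)-\varphi(t)e^{\mathrm is\mu-\sigma^2s^2/2}\big|\le\Lambda^C/\sigma\qquad(|s|\le s_0). \tag{6.4}$$

Put $\mathcal K:=\{u\in\mathbb N:e^{\mathrm itu}\neq1\}$ and $\eta:=1/\log\sigma$. Then

$$J(t)=\sum_{\ell\ge0}\sum_b\mathbb E\big(|D_b|\,\theta_{b,\ell}(\mathcal K)\big). \tag{6.5}$$

By the Cauchy–Schwarz inequality and (6.2), there is $\ell_1\le C\log\sigma$ such that the terms with $\ell>\ell_1$ sum to at most 1. We distinguish two cases, with $C_3$ a large constant.

Case (i): $S_{\eta,\ell}(\mathcal K)\ge\Lambda^{C_3}$ for some $\ell\le\ell_1$. Deleting from $\mathcal K$ all $u>4B\tau(\ell_1+1)$ does not change this sum. For the remaining $u$ and for $|s|\le s_0$, the distance from $(t+s)u$ to $2\pi\mathbb Z$ is at least $2\pi/k-s_0u$. This is at least $\pi/k$ when $C_0$ is large. Thus $|\cos((t+s)u/2)|\le e^{-c/k^2}$.

The scheme in (6.1) has $\lambda\ge\Lambda^{C_3-C}$. For large $C_3$, (5.1) gives $|\varphi(t+s)|\le\sigma^{-2}$ for all $|s|\le s_0$, including $s=0$. Hence (6.4) holds.

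Case (ii): $S_{\eta,\ell}(\mathcal K)<\Lambda^{C_3}$ for all $\ell\le\ell_1$. The exponent conjugate to $1+\eta$ is $q=1+\log\sigma\ge2$. By (4.1),

$$\Big(\sum_b\mathbb E|D_b|^q\Big)^{1/q}\le\big((6\omega)^{q-2}\,2\sigma^2\big)^{1/q}\le C\omega .$$

Hölder's inequality in (6.5) gives $J(t)\le1+C\omega(\ell_1+1)\Lambda^{C_3}\le\Lambda^C$. Now (6.4) follows from Proposition 4.3.

PROOF OF THEOREM 2.1. Use Fourier inversion on the circle. The arcs of radius $s_0$ about the points $t_a=2\pi a/k$ are disjoint. Apply (6.4) on these arcs and (6.3) elsewhere. Extending the Gaussian integrals to the whole line, we find

$$\mathbb P(W=m)=\mathfrak n(m)\sum_{a=0}^{k-1}\varphi(t_a)e^{-\mathrm it_am}+O(\Lambda^C/\sigma^2). \tag{6.6}$$

The sum equals $k\,\mathbb P(W\equiv m\bmod k)$. $\square$

PROOF OF COROLLARY 2.2. (ii) $\Longrightarrow$ (i). The moduli supplied by Theorem 2.1 are bounded, so the periodic factor in (2.3) tends to 1 uniformly.

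(i) $\Longrightarrow$ (ii). Sum (i) over the $m\equiv a\bmod k$ with $|m-\mu|\le A\sigma$. Bound the remaining probability by Chebyshev's inequality, and let $A\to\infty$. $\square$

The following criterion will be used to prove Theorem 2.3.

LEMMA 6.1. *Let $\sigma\ge3$ and $M\ge1$. If some switching scheme of length $L$ has $S_1(\{1\})\ge\sigma^2/M$, then*

$$\sup_m|\mathbb P(W=m)-\mathfrak n(m)|\le(\Lambda LM)^C/\sigma^2 .$$

PROOF. We may assume that $\sigma$ exceeds a large power of $\Lambda LM$. For $1\le a<k$ we have $|\cos(t_a/2)|\le e^{-c/k^2}$. So (5.1) gives $|\varphi(t_a)|\le\sigma^{-2}$, and the result follows from (6.6). $\square$

REMARK 6.1 (*Necessity of a logarithm*). Take $M=2^u$ groups of $u$ independent balls. Each ball falls with equal probabilities into an urn of its own or into an urn common to its group. Let $W$ be twice the number of occupied private urns minus the number of occupied common urns. Here $\omega=4$ and $\sigma^2\sim uM$ as $u\to\infty$.

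The variable $W+M$ is a sum of $M$ independent copies of $V=2\beta+\mathbf 1_{\{\beta=u\}}$, where $\beta\sim\operatorname{Bin}(u,1/2)$. For $|s|\le u/\sigma$,

$$\frac{\varphi(\pi+s)}{\varphi(s)}=\Big(1-\frac{2e^{\mathrm is(2u+1)}}{M\,\mathbb Ee^{\mathrm isV}}\Big)^M=e^{-2}\big(1-2\mathrm i(u+1)s+O(u^4/\sigma^2)\big).$$

Let $g(x):=xe^{-x^2/2}$. Fourier inversion and Theorem 2.4 show that $|\mathbb E((-1)^Wg(\tilde W))|\ge cu/\sigma$ for large $u$. For bounded $k$, the corresponding sum for the approximation in (2.3) is $O(1/\sigma)$, since $g$ is odd. The left side of (2.3) is therefore at least $c(\log\sigma)/\sigma^2$.

**7. The number of distinct values.** In this section and the next, $W=Z$ and $r=B=1$.

7.1. *Proof of Theorem 2.3(i).* The blocks are single steps. Put

$$v_i:=\mathbb E(d_i+d_{i+1}\mid\mathcal F_{i-1},X_{i+1}),\qquad w_i:=d_i+d_{i+1}-v_i\qquad(1\le i\le n).$$

Given $\mathcal F_{i-1}$, the variable $v_i$ is a bounded centered function of $X_{i+1}$. Under this conditioning, consider the kernel that goes from $X_{i+1}$ back to $X_i$ and forward again. It is self-adjoint, and it contracts oscillations by the factor $\alpha$. By the spectral theorem, $\|\mathbb E(v_i\mid\mathcal F_i)\|_2^2\le\alpha\|v_i\|_2^2$. Equivalently,

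$$\|\mathbb E(v_i\mid\mathcal F_i)\|_2\le\kappa\,\|v_i-\mathbb E(v_i\mid\mathcal F_i)\|_2,\qquad\kappa:=\sqrt{\alpha/(1-\alpha)}<1 .$$

Since $d_i=\mathbb E(v_i+w_i\mid\mathcal F_i)$, we obtain $\|d_i\|_2\le\kappa\|d_{i+1}\|_2+2\|w_i\|_2$. Hence

$$\sum_i\mathbb Ew_i^2\ge(1-\kappa)^2\sigma^2/4.$$

Use the intervals $\{i,i+1\}\cap[1,n]$, with $i$ of a fixed parity. Obtain the alternative segment by redrawing $X_i$ from its law given $X_{i-1}$ and $X_{i+1}$. Then $\delta_a\in\{0,\pm1\}$, and $\mathbb E(\delta_a\mid\mathcal P_a)$ has second moment $2\mathbb Ew_i^2$. One of the two parities therefore gives $S_1(\{1\})\ge(1-\kappa)^2\sigma^2/4$, and Lemma 6.1 applies. $\square$

7.2. *Avoiding a state.* Let $X$ be stationary, with transition matrix $P$ and stationary law $\pi$. For a state $w$, let $h^w_m(y)$ be the probability that the $m$ steps following a visit to $y$ all avoid $w$. Put

$$Q_w(m):=\mathbb P(X_1\ne w,\dots,X_m\ne w)=\sum_y\pi(y)h^w_m(y).$$

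Call $w$ *light* if $\pi(w)\le1/(32\tau)$. At most $32\tau$ states are not light.

LEMMA 7.1. *For light $w$, all $m\ge0$ and all $y$,*

$$h^w_m(y)\le2Q_w(m),\qquad Q_w(m+1)\ge(1-2\pi(w))Q_w(m), \tag{7.1}$$

$$\tfrac78Q_w(m)\le h^w_m(y)+h^w_m(w)\sum_{l=1}^{4\tau}P^l(y,w). \tag{7.2}$$

*Moreover, summing over all states,*

$$\sigma^2\le C\tau^2\sum_wQ_w(n)\min(1,n\pi(w)). \tag{7.3}$$

PROOF. We omit $w$ from the notation, and put $H_m:=\sup_yh_m(y)$. Every row of $P^{4\tau}$ is within $1/16$ of $\pi$. Hence

$$|P^{4\tau}h_m-Q(m)|\le H_m/16. \tag{7.4}$$

Since $Q(m)-Q(m+1)=\pi(w)h_m(w)$, the first inequality in (7.1) implies the second. Suppose both hold for all indices below $m$. Then $Q(m)\ge\frac34Q((m-4\tau)_+)$. If $m<4\tau$, this gives $H_m\le1\le2Q(m)$. Otherwise (7.4) gives

$$h_m\le P^{4\tau}h_{m-4\tau}\le\tfrac98Q(m-4\tau)\le2Q(m).$$

This proves (7.1) by induction.

By (7.1) and (7.4), the chain started at $y$ avoids $w$ at steps $4\tau+1,\dots,4\tau+m$ with probability at least $\frac78Q(m)$. Splitting this event according to the last visit to $w$ among steps $1,\dots,4\tau$, if there is one, gives (7.2).

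For (7.3), apply Lemma 3.2 with the basic alarm system to two counts. The first is the number of unvisited states with $Q_w(n)\le1/2$, and the second is the number of visited states with $Q_w(n)>1/2$. In each case $g_w$ indicates that $w$ is counted. Up to an additive constant, $Z$ is the difference of these counts. Thus

$$\sigma^2\le C\tau^2\sum_wQ_w(n)(1-Q_w(n)),$$

and it remains to use $1-Q_w(n)\le\min(1,n\pi(w))$. $\square$

7.3. *Proof of Theorem 2.3(ii).* We may assume that $\sigma\ge C\tau^2$ with $C$ large. Then (7.3) remains true, with another constant, when the sum is restricted to light states.

For $2\le i\le n-1$, draw $X_i^*$ from the law of $X_i$ given $X_{i-1}$ and $X_{i+1}$. Let $\theta_i$ be the probability, given $X_1,\dots,X_{i+1},X_i^*$, that replacing $X_i$ by $X^*_i$ changes $Z$. Any such change is $\pm1$.

Fix a light vertex $w$ and put $m:=n-i-1$. Suppose that $m\le\min(i-2,1/\pi(w))$, which holds for at least $c\min(n,1/\pi(w))$ values of $i$. Choose a neighbor $v$ of $w$ that maximizes $h^w_{i-2}(v)$. By (7.2) with $y=w$,

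$$h^w_{i-2}(v)\ge h^w_{i-1}(w)\ge c\,Q_w(i-1)/\tau .$$

On the other hand, the Markov property and (7.1) give

$$h^w_{i-2}(v)\le2h^w_m(v)\,Q_w(i-2-m)\le C\,h^w_m(v)\,Q_w(i-1).$$

Therefore $h^w_m(v)\ge c/\tau$.

Consider the event that $w$ is not visited before time $i$, that $X_{i-1}=X_i=X_{i+1}=v$, and that $X_i^*=w$. By reversibility, its probability is at least

$$\tfrac14\pi(v)h^w_{i-2}(v)P(v,w)P(w,v)\ge\frac{c\,\pi(w)Q_w(n)}{d^2\tau}.$$

On this event $\theta_i=h^w_m(v)\ge c/\tau$. For fixed $i$, these events are disjoint for different $w$. Hence

$$\sum_i\mathbb E\theta_i^2\ge\frac c{d^2\tau^3}\sum_{w\text{ light}}Q_w(n)\min(1,n\pi(w))\ge\frac{c\,\sigma^2}{d^2\tau^5}.$$

Use intervals of length $\tau+1$ that begin at the times $i$ of one residue class, and redraw the first state of each. By Jensen's inequality, some class has $S_1(\{1\})\ge c\sigma^2/(d^2\tau^6)$. Lemma 6.1 gives $\varepsilon\le(2d\tau\log\sigma)^C/\sigma^2$.

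Finally, any two rows of $P^\tau$ overlap, so the graph has diameter at most $2\tau$. It therefore has at most $(d+1)^{2\tau}$ vertices, and $\log\sigma\le2d\tau$. $\square$

**8. Fixed chain.** We prove Theorem 2.3(iii). In this section constants may depend on $P$. The idea is to compare a segment that meets no new state with one that reaches a single new state and turns back.

Fix a state $o$, and choose $L_1$ such that $P^{L_1}(x,o)\ge\pi(o)/2$ for all $x$. The chain is aperiodic, so there are two loops at $o$ with positive probabilities and coprime lengths. Let $O$ be the finite set of states on them. Choose $L\ge\tau$ so large that, for every length between $L-2L_1$ and $L$, some concatenation of the two loops has that length and uses both. Fix one such *filler* of each length. Every filler visits exactly the states of $O$.

Use the intervals $\{i+1,\dots,i+L\}$, where $i\ge1$ runs through $n-L,n-2L,\dots$. Let $\zeta^*$ be a conditionally independent copy of the segment $\zeta$ given $X_i$ and $X_{i+L}$. On the initial interval let $\zeta^*=\zeta$.

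Fix one such $i$ and put $m:=n-i-L$. Let $V$ be the set of states outside $O$ that are not visited at any time outside the interval. Condition on a past $X_1,\dots,X_i$ with $X_i=o$, and on $X_{i+L}=o$. Then $V$ is independent of $(\zeta,\zeta^*)$. We write $\mathbb E_V$ and $\mathbb P_V$ for averages over $V$ under this conditioning.

An *arm* from $y\notin O$ is a path from $y$ to $o$, of length at most $L_1$, that meets $o$ only at its end. Let $P(\gamma)$ be the product of the transition probabilities along an arm $\gamma$. Call $\gamma$ *clean* if none of its states after the first lies in $V$, and let $e_V(y)\le1$ be the total probability of the clean arms from $y$. Define functions that vanish on $O$ by

$$u_0(y):=\mathbb P_V(y\in V),\qquad u_l(y):=\mathbb E_V\big(\mathbf 1_{\{y\in V\}}e_V(y)^l\big)\quad(l=1,2).$$

LEMMA 8.1. *In $L^2(\pi)$ we have $\|u_2\|\ge c\|u_0\|$.*

PROOF. From $x\in V$, the chain reaches $o$ within $L_1$ steps with probability at least $\pi(o)/2$. Split this event according to the last visit to $V$ before the first visit to $o$, and average over $V$. This gives

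$$\frac{\pi(o)}2\,u_0\le\sum_{l=0}^{L_1-1}P^lu_1 .$$

Since $P$ is a contraction of $L^2(\pi)$, we get $\|u_0\|\le C\|u_1\|$. The Cauchy–Schwarz inequality gives $u_1^2\le u_0u_2$ pointwise, and then $\|u_1\|^2\le\|u_0\|\,\|u_2\|$. The two estimates prove the lemma. $\square$

Given two arms $\gamma_1,\gamma_2$ from $y$, form the segment that runs from $o$ to $y$ along the reversal of $\gamma_1$, returns along $\gamma_2$, and ends with a filler. By reversibility, the chain started at $o$ follows it with probability at least $c\,\pi(y)P(\gamma_1)P(\gamma_2)$. Each segment arises from at most $L_1$ triples $(y,\gamma_1,\gamma_2)$.

Given that $\zeta$ is such a segment, $\zeta^*$ is the filler of length $L$ with probability at least $c$. In that case $\delta_a=1$ whenever $y\in V$ and both arms are clean. Given the past, our interval therefore contributes to $S_1(\{1\})$ at least

$$c\sum_{y\notin O}\pi(y)\sum_{\gamma_1,\gamma_2}P(\gamma_1)P(\gamma_2)\,\mathbb P_V(y\in V;\ \gamma_1,\gamma_2\text{ clean})^2\ \ge\ c\|u_2\|^2\ \ge\ c\|u_0\|^2 .$$

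Here we used Jensen's inequality and Lemma 8.1.

For $y\notin O$, the value $u_0(y)$ is $h^y_m(o)$ if $y$ was not visited by time $i$, and 0 otherwise. Averaging over the past and using reversibility again, we see that the contribution is at least

$$c\sum_{y\notin O}\pi(y)\,h^y_{i-1}(o)\,h^y_m(o)^2 .$$

Outside a finite set $O_1\supseteq O$, every state $y$ is light and satisfies $\sum_{l=1}^{4\tau}P^l(o,y)\le1/8$. For such $y$, (7.1) and (7.2) give $h^y_l(o)\ge Q_y(l)/2$ for all $l$. They also give $Q_y(m)\ge c$ when $m\le1/\pi(y)$.

We may assume that $\sigma$ is large, and hence that $n\ge2L$. Summing over $m=0,L,2L,\dots$ and using (7.3), we obtain

$$S_1(\{1\})\ge c\sum_{y\notin O_1}Q_y(n)\min(1,n\pi(y))\ge c\sigma^2-C .$$

Lemma 6.1 completes the proof of Theorem 2.3. $\square$
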